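\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\brho}{\bar\rho}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Sharp functional central limit theorems]{Sharp functional central limit theorems for heavy-tailed infinitely divisible processes with cancellations, generated by conservative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{infinitely divisible process, conservative flow, pointwise dual ergodicity, functional central limit theorem, Darling--Kac theorem, martingale approximation, fractional stable motion}

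\begin{abstract}
Jung, Owada and Samorodnitsky proved a functional central limit theorem for heavy-tailed infinitely divisible processes generated by a Harris chain, with a mean-zero kernel supported by finitely many atoms. We extend it to all regular null recurrent Harris chains and all pointwise dual ergodic maps with a regularly varying return sequence, and we remove the assumptions on higher moments and on small jumps. The assumption on the support is replaced by a necessary and sufficient condition. We also determine the supports for which the theorem always holds; finite measure is not enough. Finally, every process in their three-parameter family of fractional stable motions is obtained as a limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a stationary, symmetric, infinitely divisible sequence
\begin{equation}\label{e:process}
X_k=\int_E h\circ T^k\,dM,\qquad k=1,2,\dots .
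\end{equation}
Here $T$ is a conservative ergodic map preserving an infinite measure $\mu$, and $M$ is a random measure with control measure $\mu$, whose local L\'evy measure $\rho$ has a regularly varying tail of index $-\alpha$, $0<\alpha<2$. The tails of $X_k$ come from $\rho$. The memory comes from $T$, and is measured by the exponent $\beta\in[0,1]$ of regular variation of its return sequence $(a_n)$. We ask when
\begin{equation}\label{e:FCLT}
\Bigl(\frac1{c_n}\sum_{k=1}^{\fl{nt}}X_k,\ t\ge0\Bigr)\Rightarrow\bigl(Y(t),\ t\ge 0\bigr).
\end{equation}

For a class of pointwise dual ergodic maps and kernels with $\int h\,d\mu\ne0$, \cite{OS} proved \eqref{e:FCLT} with $(c_n)$ regularly varying of exponent $\beta+(1-\beta)/\alpha$. If $\int h\,d\mu=0$, the sums cancel to first order. For this case \cite{JOS} introduced self-similar symmetric $\alpha$-stable (S$\alpha$S) processes $Y_{\alpha,\beta,\gamma}$, $\alpha<\gamma\le2$, and proved \eqref{e:FCLT} with a multiple of $Y_{\alpha,\beta,2}$ as the limit. In their Theorem 5.1 (we refer to the arXiv version), $T$ is the shift on the paths of a Harris chain with transition operator $P$ and invariant measure $\pi$. The kernel is a function $f\in L^1(\pi)\cap L^2(\pi)$ of the current state, has mean zero, and satisfies the condition of \cite{Chen}:
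\begin{equation}\label{e:chen}
\sum_{k\ge1}fP^kf\quad\text{converges in }L^1(\pi).
\end{equation}
They further assume that $f$ is supported by finitely many atoms of the chain, that certain moments of order $2+\eps$ are finite when $\alpha\ge1$ or $\beta=1$, and that $\rho$ obeys a power bound at the origin. They point out that their flows are more special than those of \cite{OS}, and they expect the processes with $\gamma<2$ to arise in other limit theorems. Later, \cite{Tres} obtained those processes for $0<\beta<1/2$, in the sense of finite-dimensional distributions, from a different model based on random walks in random scenery.

We prove the following.
\begin{enumerate}
\item The theorem holds without atoms and without the assumptions on higher moments and on small jumps. Of the flow we require only the pointwise ergodic property \eqref{e:DK} below. This covers all regular null recurrent Harris chains, and all pointwise dual ergodic maps with a regularly varying return sequence (Theorem \ref{t:main} and Corollary \ref{c:flows}).
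\item For any $f\in L^2(\pi)$ satisfying \eqref{e:chen} and defining a process, we give a necessary and sufficient condition for the convergence. It says that the paths which avoid a fixed reference set produce no macroscopic contribution.
\item The condition holds whenever the support of $f$ has wandering rate $O(n/a_n)$. This cannot be weakened, and the theorem can fail for a bounded $f$ supported by a set of finite measure (Proposition \ref{p:sharp}).
\item Every $Y_{\alpha,\beta,\gamma}$, with $0<\alpha<\gamma\le2$ and $0\le\beta\le1$, is the limit in \eqref{e:FCLT} for a process of the form \eqref{e:process} (Theorem \ref{t:stable}).
\end{enumerate}
As in \cite{JOS}, the convergence is functional for $\beta>0$ and finite-dimensional for $\beta=0$. For $\gamma<2$ we treat only kernels with independent heavy-tailed multipliers, a device also used by \cite{Tres}.

The proof has two parts. The first is a mean-zero Darling--Kac theorem that uses no regeneration. Results of this kind are known for Harris processes \citep{Chen,HL,JOS} and for dynamical systems with suitable induced maps or extension structure \citep{Thomine,PT,LPZ}. We use martingale approximation, following \cite{Gordin} and the resolvent method of \cite{KV}, with a transfer function that need not be integrable. For finite measures, \eqref{e:chen} is the condition of \cite{DR}. The independence of the Brownian motion and the clock in the limit rests, as in \cite{Kasahara}, on the fact that one is continuous and the other is the inverse of a subordinator. The second part is a maximal inequality for infinitely divisible vectors, proved by the chaining with adaptive truncation of \cite{Oss}. It replaces the moment criteria for tightness, which were the source of the extra assumptions.

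Section \ref{sec:setup} collects notation and standard estimates, and Section \ref{sec:limits} recalls the limiting processes. The Darling--Kac theorem is proved in Section \ref{sec:markov}. The main results are stated and proved in Section \ref{sec:FCLT}, and the maximal inequality is in the appendix, Section \ref{sec:app}. We write $RV_p$ for regular variation with exponent $p$, $\DD$ for Skorokhod spaces with the $J_1$ topology, and $C$ for a finite constant that may change from line to line.

\section{Background}\label{sec:setup}

Let $\rho$ be a symmetric L\'evy measure on $\R$, and let $M$ be an independently scattered random measure on a $\sigma$-finite space $(E,\mu)$, with
$$
\EE e^{i\theta M(A)}=\exp\Bigl\{-\mu(A)\int_\R(1-\cos\theta x)\,\rho(dx)\Bigr\}.
$$
Put
$$
\brho(y)=\rho(\{x:|x|>y\}),\qquad \brho(\infty)=0,\qquad V(y)=\int_\R 1\wedge (xy)^2\,\rho(dx).
$$
We use the following facts from \cite{RR}. The integral $\int h\,dM$ exists if and only if $\int V(|h|)\,d\mu<\infty$. A sequence $\int h_n\,dM$ tends to zero in probability if and only if $\int V(|h_n|)\,d\mu\to0$. The L\'evy measure of a vector $(\int h_k\,dM)_k$ is the image of $\rho\times\mu$ under $(x,e)\mapsto(xh_k(e))_k$.

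Throughout the paper, $\brho\in RV_{-\alpha}$ at infinity, $0<\alpha<2$. Given a positive sequence $w_n\to\infty$, choose $r_n>0$ with
\begin{equation}\label{e:rn}
w_n\brho(r_n)\to C_\alpha:=\Bigl(\int_0^\infty x^{-\alpha}\sin x\,dx\Bigr)^{-1}.
\end{equation}
Let $p\in(\alpha,2]$ satisfy
\begin{equation}\label{e:p}
\int_{|x|\le1}|x|^p\,\rho(dx)<\infty ;
\end{equation}
for $p=2$ this is no restriction. Then $w_nr_n^{-p}\to0$. For $t,y\ge0$, $\eps>0$ and $0<q'<\alpha<p'<p$ we have
\begin{gather}
V(ty)\le(1\vee t^2)V(y),\qquad \brho(1/y)\le V(y)\le C\bigl(\brho(1/y)+y^p\bigr),\label{e:V1}\\
w_nV(y/r_n)\le C\bigl(y^{q'}+y^{p'}+w_nr_n^{-p}y^p\bigr),\label{e:V2}\\
w_nr_n^{-p}\int_{|x|\le\eps r_n}|x|^p\,\rho(dx)\to\frac{\alpha C_\alpha}{p-\alpha}\,\eps^{p-\alpha}.\label{e:V3}
\end{gather}
Indeed, Karamata's theorem gives \eqref{e:V3} and $V(y)\sim\frac2{2-\alpha}\brho(1/y)$ as $y\downarrow0$. Potter's bounds therefore apply to $V$ on some interval $(0,y_0]$, while \eqref{e:p} gives $V(y)\le Cy^p$ for $y\ge y_0$. See \cite{BGT} for these tools.

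For $0<\beta<1$, the Mittag-Leffler process $M_\beta$ is the inverse of the subordinator with Laplace exponent $\lambda^\beta$. We set $M_1(t)=t$. For $\beta=0$ we let $M_0(0)=0$, and let $M_0(t)$ be one and the same standard exponential variable for all $t>0$.

\section{The limiting processes}\label{sec:limits}

For $\gamma<2$, let $L_\gamma$ be the L\'evy motion with $\EE e^{i\theta L_\gamma(t)}=e^{-t|\theta|^\gamma}$, and let $L_2=B$ be a standard Brownian motion. Let $U\in[0,1]$ satisfy $\PP(U\le x)=x^{1-\beta}$ for $0<x\le1$. Take $L_\gamma$, $M_\beta$ and $U$ independent, and put
$$
\ell_\beta(t)=M_\beta\bigl((t-U)_+\bigr),\qquad 0\le t\le1 .
$$
For $\alpha<\gamma\le2$, the process $Y_{\alpha,\beta,\gamma}$ of \citet[Section 3]{JOS} is S$\alpha$S, has stationary increments, and is self-similar with exponent
$$
H=\frac\beta\gamma+\frac{1-\beta}\alpha .
$$
Its law is determined by self-similarity and the formula
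\begin{equation}\label{e:Y}
\EE\exp\Bigl\{i\sum_j\theta_jY_{\alpha,\beta,\gamma}(t_j)\Bigr\}
=\exp\Bigl\{-\EE\Bigl|\sum_j\theta_jL_\gamma(\ell_\beta(t_j))\Bigr|^\alpha\Bigr\},\qquad t_j\in[0,1].
\end{equation}
To pass from Markov chains to maps we need one more property.

\begin{lem}\label{l:rev}
Let $Y=Y_{\alpha,\beta,\gamma}$. The processes $Y(1)-Y(1-t)$ and $Y(t)$, $0\le t\le1$, have the same finite-dimensional distributions.
\end{lem}

\begin{proof}
By \eqref{e:Y}, it suffices to show that the law of the random measure $d\ell_\beta$ is invariant under $t\mapsto1-t$. This is clear for $\beta=0$ and $\beta=1$. For $0<\beta<1$, the $r$th moment measure of $dM_\beta$ has density $\Gamma(\beta)^{-r}\prod_{i=1}^r(t_i-t_{i-1})^{\beta-1}$ on $0=t_0<t_1<\dots<t_r$; see \citet[Proposition 1(a)]{Bingham}. Averaging over $U$ shows that the corresponding density for $d\ell_\beta$ is
$$
\Gamma(2-\beta)\,\Gamma(\beta)^{1-r}\prod_{i=2}^r(t_i-t_{i-1})^{\beta-1}.
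$$
This is invariant under the reflection. The moments determine the law, because $M_\beta(1)$ has finite exponential moments.
\end{proof}

\section{Some Markov chain theory}\label{sec:markov}

Let $P$ be a transition kernel on a measurable space $\X$, with a nonzero $\sigma$-finite invariant measure $\pi$. Let $Z_0,Z_1,\dots$ be the coordinates on the path space $E$, let $T$ be the shift, and let $\mu=\int\PP_x\,\pi(dx)$. Write $\pi(u)=\int u\,d\pi$ and
$$
S_n(u)=\sum_{k=1}^nu(Z_k),\qquad R_n=\max_{k\le n}|S_k(f)|,\qquad \tau_A=\min\{k\ge1:Z_k\in A\}.
$$
Our only assumption on the chain is that, for some positive sequence $(a_n)\in RV_\beta$, $0\le\beta\le1$, with $a_n\to\infty$ and $a_n/n\to0$,
\begin{equation}\label{e:DK}
\frac1{a_n}\sum_{k=1}^nP^ku\to\pi(u)\quad\pi\text{-a.e., for every }u\in L^1(\pi).
\end{equation}
This forces $\pi$ to be infinite. The $\beta$-regular Harris chains in Theorem 5.1 of \cite{JOS} satisfy \eqref{e:DK}. For the indicator of a special set, this is the ratio limit theorem recalled in Section 4 of that paper, and the Chacon--Ornstein theorem extends it to all $u$. From now on,
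$$
w_n=\frac{n}{\Gamma(1+\beta)\Gamma(2-\beta)\,a_n}.
$$

Call a set $D$ with $\pi(D)>0$ \emph{uniform} if, for some bounded integrable $u\ge\one_D$, the convergence in \eqref{e:DK} is uniform a.e.\ on $D$. By Egorov's theorem, every set of positive measure contains a uniform set. Subsets of positive measure of uniform sets are uniform. So is a finite union $D$ of atoms of finite positive measure: take $u=\one_D$, and note that each $P^ku$ is constant on each atom.

Part (c) of the next lemma is the asymptotic renewal equation of \citet[Section 3.8]{Aaronson}, adapted to our setting.

\begin{lem}\label{l:basic}
{\rm(a)} The shift $T$ is conservative and ergodic.

{\rm(b)} If $0<\pi(A)<\infty$ and $\phi_k=\phi(Z_{k-1},Z_k)\in L^1(\mu)$, then $\int|\phi_k|\one_{\{k\le\tau_A\}}\,d\mu\to0$ as $k\to\infty$.

{\rm(c)} If $D$ is uniform, then $\mu(\tau_D\le n)\sim w_n$.
\end{lem}

\begin{proof}
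(a) Let $\pi(A)<\infty$ and $q(x)=\one_A(x)\PP_x(\tau_A=\infty)$. Decomposing by the last visit to $A$ gives $\sum_kP^kq\le1$, so $\pi(q)=0$ by \eqref{e:DK}. Hence $T$ is conservative. Let $F$ be an invariant event and $v(x)=\PP_x(F)$. Then $v(Z_k)\to\one_F$ a.e., and recurrence forces $\one_F=v(Z_0)$. Thus $v=\one_G$ with $P\one_G=\one_G$. By \eqref{e:DK}, either $G$ or its complement is null.

(b) By (a), the first return map to $\{Z_0\in A\}$ is measure preserving and ergodic, and Kac's formula holds \citep[Section 1.5]{Aaronson}:
\begin{equation}\label{e:kac}
\int F\,d\mu=\int_{\{Z_0\in A\}}\sum_{j=0}^{\tau_A-1}F\circ T^j\,d\mu,\qquad F\ge0 .
\end{equation}
So the integral in (b) equals $\int_{\{Z_0\in A\}}\sum_{i=k}^{\tau_A}|\phi_i|\,d\mu$. This is finite for $k=1$, and tends to zero by dominated convergence.

(c) Take $u$ as in the definition of a uniform set. The strong Markov property and (b) give, as $s\downarrow0$,
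$$
\int e^{-s\tau_D}\sum_{k\ge1}e^{-sk}P^ku(Z_{\tau_D})\,d\mu
=\sum_{k\ge1}e^{-sk}\int u(Z_k)\one_{\{\tau_D<k\}}\,d\mu\sim\frac{\pi(u)}s .
$$
Uniformly on $D$, the inner sum on the left is asymptotic to $\pi(u)\Gamma(1+\beta)a_{\fl{1/s}}$. Hence $\int e^{-s\tau_D}d\mu\sim1/(s\Gamma(1+\beta)a_{\fl{1/s}})$, and Karamata's Tauberian theorem applies.
\end{proof}

We call $f\in L^2(\pi)$ \emph{admissible} if there is a measurable $g:\X\to\R$ such that $fg\in L^1(\pi)$ and the variables
$$
d_k=f(Z_k)+g(Z_k)-g(Z_{k-1})
$$
satisfy $d_1\in L^2(\mu)$ and $\EE_xd_1=0$ for a.e.\ $x$. We then write
$$
N_k=d_1+\dots+d_k,\qquad \sigma_f^2=\int d_1^2\,d\mu .
$$
No integrability is required of $g$ itself. The next proposition shows that admissibility follows from \eqref{e:chen}, and that $\sigma_f^2$ is then the variance used by \cite{Chen} and \cite{JOS}.

\begin{prop}\label{p:adm}
{\rm(a)} If $f\in L^2(\pi)$ satisfies \eqref{e:chen}, then $f$ is admissible, with $fg=\sum_{k\ge1}fP^kf$.

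{\rm(b)} If $f\in L^1(\pi)\cap L^2(\pi)$ and the equation $g=P(f+g)$ has a bounded solution, then $f$ is admissible.

{\rm(c)} If $f$ is admissible, then $\sigma_f^2=\pi(f^2+2fg)$.
\end{prop}

\begin{proof}
(a) We may assume $f\ne0$. For $0<s<1$ let $g^s=\sum_{k\ge1}s^kP^kf\in L^2(\pi)$, so that $P(f+g^s)=g^s/s$. The variable $d^s=(f+g^s)(Z_1)-g^s(Z_0)/s$ is centered given $Z_0$, and
$$
\|d^s\|_2^2+(s^{-2}-1)\|g^s\|_2^2=\pi(f^2+2fg^s).
$$
By Abel's theorem, $fg^s\to\sum_kfP^kf$ in $L^1(\pi)$ as $s\uparrow1$. So $d^s$ is bounded in $L^2(\mu)$, and $(s^{-1}-1)g^s\to0$ in $L^2(\pi)$. Along some sequence $s_j\uparrow1$, therefore, $f(Z_1)+g^{s_j}(Z_1)-g^{s_j}(Z_0)$ converges weakly in $L^2(\mu)$ to a limit $d$ that is centered given $Z_0$.

By Mazur's lemma and passage to a subsequence, we find convex combinations $g^{(j)}$ of $g^{s_j},g^{s_{j+1}},\dots$ such that, almost everywhere,
$$
f(Z_1)+g^{(j)}(Z_1)-g^{(j)}(Z_0)\to d,\qquad fg^{(j)}\to\sum_kfP^kf .
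$$
Let $G$ be the set where $g^{(j)}$ has a finite limit. Up to null sets, $G\supset\{f\ne0\}$ and $\{Z_0\in G\}=\{Z_1\in G\}$. By ergodicity $G$ has full measure, and $g=\lim g^{(j)}$ has the required properties.

(b) The function $v(x)=\EE_xd_1^2$ equals $P(g^2)-g^2+P(f^2+2fg)$. Hence
$$
\sum_{k=1}^nP^kv\le\|g\|_\infty^2+\sum_{k=1}^nP^{k+1}|f^2+2fg| .
$$
Applying \eqref{e:DK} to the integrable nonnegative minorants of $v$ gives $\pi(v)<\infty$.

(c) Take a compactly supported $C^2$ function $\phi$ with $\phi(y)=y^2$ on $[-1,1]$, and put $\phi_K(y)=K^2\phi(y/K)$. Define
$$
u=\phi_K(g),\qquad\Delta_K=\phi_K(f+g)-u,\qquad v_K(x)=\EE_x\phi_K(g(x)+d_1)-u(x).
$$
Since $\phi_K'(0)=0$, $|\phi_K''|\le C$ and $\EE_xd_1=0$, we have $|\Delta_K|\le C(f^2+|fg|)$ and $|v_K(x)|\le C\,\EE_xd_1^2$. Also $g(Z_0)+d_1=(f+g)(Z_1)$, so $Pu-u=v_K-P\Delta_K\in L^1(\pi)$. Because $u$ is bounded, \eqref{e:DK} gives $\pi(Pu-u)=0$. Thus $\pi(v_K)=\pi(\Delta_K)$. Let $K\to\infty$ and use dominated convergence.
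\end{proof}

Although $g$ may be large, its oscillations along a path are controlled.

\begin{lem}\label{l:cob}
Let $f$ be admissible and $G_n=\max_{k\le n}|g(Z_k)-g(Z_0)|$. Then
$$
\int G_n^2\,d\mu\le Cn,\qquad\lim_{y\to\infty}\ \sup_{n\ge1}\frac{y^2}n\,\mu(G_n>y)=0 .
$$
\end{lem}

\begin{proof}
Write $f_k=f(Z_k)$ and $g_k=g(Z_k)$, so that $g_k-g_{k-1}=d_k-f_k$. Suppose that $G_n>8y$ and that all steps $|d_k-f_k|$, $k\le n$, are at most $y$. Then $(g_k)_{k\le n}$ crosses a closed interval of length $3y$ that is disjoint from $[-y,y]$. So there are $i<j\le n$ with $|g_j-g_i|\ge y$ and $|g_l|>y$ for all $i\le l\le j$. It follows that
$$
y\le|N_j-N_i|+\sum_{l=1}^n|f_l|\one_{\{|g_l|>y\}} .
$$
Moreover $N_j-N_i=N^y_j-N^y_i$, where $N^y_k=\sum_{l\le k}d_l\one_{\{|g_{l-1}|>y\}}$. Thus, for either of the martingales $N^*=N$ and $N^*=N^y$,
$$
\mu(G_n>8y)\le n\mu(|d_1-f_1|>y)+\frac{2n}y\,\pi\bigl(|f|\one_{\{|g|>y\}}\bigr)+\mu\Bigl(\max_{k\le n}|N^*_k|\ge\frac y4\Bigr).
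$$
Take $N^*=N$, integrate against $y\,dy$, and use Doob's inequality and $\pi(|fg|)<\infty$. This gives the first claim. Taking $N^*=N^y$ gives
$$
\frac{y^2}n\mu(G_n>8y)\le y^2\mu(|d_1-f_1|>y)+2\pi\bigl(|fg|\one_{\{|g|>y\}}\bigr)+16\int d_1^2\one_{\{|g_0|>y\}}\,d\mu ,
$$
and the right side tends to zero as $y\to\infty$.
\end{proof}

We can now prove the Darling--Kac theorem that we need. Fix a uniform set $D$, and put
$$
E_n=\{\tau_D\le n\},\qquad\mu_n=\mu(\,\cdot\mid E_n).
$$

\begin{thm}\label{t:DK}
Assume \eqref{e:DK}. Let $f$ be admissible, let $0\le u\in L^1(\pi)$, and put $\ell=\Gamma(1+\beta)\ell_\beta$. Under $\mu_n$,
\begin{equation}\label{e:kernel}
\Bigl(\frac{S_{\fl{nt}}(f)}{\sqrt{a_n}},\frac{S_{\fl{nt}}(u)}{a_n}\Bigr)_{0\le t\le1}\Rightarrow\bigl(\sigma_fB(\ell(t)),\,\pi(u)\ell(t)\bigr)_{0\le t\le1}.
\end{equation}
The convergence is in $\DD[0,1]$ if $\beta>0$, and in finite-dimensional distributions if $\beta=0$. Moreover, for every $\eps>0$,
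\begin{equation}\label{e:bounds}
\int R_n^2\,d\mu\le Cn,\qquad\mu\bigl(\tau_D>n,\ R_n>\eps\sqrt{a_n}\bigr)=o(w_n).
\end{equation}
\end{thm}

\begin{proof}
We have $|S_k(f)-N_k|\le G_n$ for $k\le n$, and $\mu(G_n>\eps\sqrt{a_n})=o(w_n)$ by Lemma \ref{l:cob}. Doob's inequality and Lemma \ref{l:basic}(b) give, for any $A$ of finite positive measure,
\begin{equation}\label{e:before}
\int\Bigl(\max_{k\le n\wedge\tau_A}N_k^2+S_{n\wedge\tau_A}(u)\Bigr)d\mu=o(n)=o(w_na_n).
\end{equation}
Together with Lemma \ref{l:cob} and Doob's inequality for $N$, this proves \eqref{e:bounds}. It remains to prove \eqref{e:kernel} with the left side replaced by
$$
W_n(t)=\bigl(a_n^{-1/2}N_{\fl{nt}},\,a_n^{-1}S_{\fl{nt}}(u)\bigr).
$$
Put $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the positive times of visits to $D$. Set
$$
m=\pi(D)a_n,\qquad B_n(s)=a_n^{-1/2}N_{\tau_{\fl{ms}}},\qquad\Theta_n(s)=\tau_{\fl{ms}}/n .
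$$
Let $\pi_D=\pi(\cdot\mid D)$, and let $\|\cdot\|$ denote the norm of $L^1(\pi_D)$.

\emph{Step 1: the martingale.} Under $\PP_{\pi_D}$, the variables $N_{\tau_j}-N_{\tau_{j-1}}$ are stationary ergodic martingale differences. By \eqref{e:kac} their variance is $\sigma_f^2/\pi(D)$. By the ergodic theorem, the conditional variance and Lindeberg conditions of the martingale invariance principle \citep[Chapter 4]{HH} hold almost surely. So, for a.e.\ $x\in D$,
\begin{equation}\label{e:mart}
B_n\Rightarrow\sigma_fB\quad\text{in $\DD[0,\infty)$ under $\PP_x$}.
\end{equation}
By Doob's inequality, $\max_{k\le\tau_1}|N_k|$ is square integrable under $\PP_{\pi_D}$. The Borel--Cantelli lemma and the ergodic theorem then give, almost surely,
\begin{equation}\label{e:as}
\max_{\tau_j\le k\le\tau_{j+1}}|N_k-N_{\tau_j}|=o(\sqrt j),\qquad\frac{S_{\tau_j}(u)}j\to\frac{\pi(u)}{\pi(D)} .
\end{equation}

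\emph{Step 2: the return times.} Fix $\lambda>0$, and put $\psi=\psi(\lambda)=\lambda^\beta/\Gamma(1+\beta)$. Define functions on $D$ by
$$
\Phi_j(x)=\EE_xe^{-\lambda\tau_j/n},\qquad I_j=\frac1m\sum_{i>j}\Phi_i .
$$
Then $I_0=m^{-1}\sum_{k\ge1}e^{-\lambda k/n}P^k\one_D$. By \eqref{e:DK} and Karamata's Abelian theorem, $I_0\to1/\psi$ a.e. The convergence is bounded on $D$, since $D$ is uniform. Hence $\eps_n:=\|\psi I_0-1\|\to0$.

The strong Markov property gives $I_j(x)=\EE_x[e^{-\lambda\tau_j/n}I_0(Z_{\tau_j})]$. Since $\pi_D$ is invariant for $(Z_{\tau_j})$, we get $\|\psi I_j-\Phi_j\|\le\eps_n$ for all $j$. As $I_{j-1}=I_j+\Phi_j/m$, it follows that $\|I_{j-1}-(1+\psi/m)I_j\|\le\eps_n/m$. By iteration,
$$
\|I_j-(1+\psi/m)^{-j}I_0\|\le j\eps_n/m .
$$
Consequently,
\begin{equation}\label{e:sub}
\|\Phi_j-e^{-s\psi}\|\to0\quad\text{whenever }j/m\to s .
\end{equation}

\emph{Step 3: independence.} For $\theta\in\R$ and $\lambda\ge0$, the operators
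$$
Q_jv(x)=\EE_x\bigl[e^{i\theta N_{\tau_j}/\sqrt{a_n}-\lambda\tau_j/n}\,v(Z_{\tau_j})\bigr]
$$
are contractions of $L^1(\pi_D)$, and $Q_{i+j}=Q_iQ_j$. Put $\chi=\psi(\lambda)+\theta^2\sigma_f^2/2$, with $\psi(0)=0$. Apply the identity $yz=y+z-1+(1-y)(1-z)$ to the two exponential factors in $Q_j1$, and split the last term according to whether $|\theta N_{\tau_j}|\le\eta\sqrt{a_n}$. If $j/m\to\delta$, then \eqref{e:mart} and \eqref{e:sub} give
$$
\limsup_n\|Q_j1-e^{-\delta\chi}\|\le C\delta^2+\eta\psi\delta+2\PP\bigl(|\theta\sigma_fB(\delta)|\ge\eta\bigr).
$$
For $\eta=\delta^{1/3}$ the right side is $o(\delta)$ as $\delta\downarrow0$. If now $j/m\to s$, split $j$ into $r$ nearly equal integers. By telescoping, $\limsup_n\|Q_j1-e^{-s\chi}\|\le r\cdot o(1/r)$, so this limit is zero.

Telescope once more, with different pairs $(\theta,\lambda)$ on successive time intervals. This shows that the joint Fourier--Laplace transforms of the increments of $(B_n,\Theta_n)$ under $\PP_x$ converge in $L^1(\pi_D)$. We need this only for rational times, rational $\theta$ and integer $\lambda$, with the values of $\lambda$ nonincreasing in time; these give the mixed moments of the variables $e^{-\Theta_n(s)}\in[0,1]$. So every subsequence has a further subsequence along which, for a.e.\ $x\in D$, under $\PP_x$,
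$$
\bigl(B_n,(\Theta_n(s))_{s\in\mathbb Q_+}\bigr)\Rightarrow\bigl(\sigma_fB,(\Theta(s))_{s\in\mathbb Q_+}\bigr)\quad\text{in }\DD[0,\infty)\times[0,\infty]^{\mathbb Q_+}.
$$
Here $\Theta$ is a subordinator with Laplace exponent $\psi$, independent of $B$. For $\beta=0$ it equals $0$ up to a standard exponential time, and $\infty$ afterwards. It suffices to prove \eqref{e:kernel} along such a subsequence.

The inverse $\tilde\ell$ of $\Theta$ has the law of $\Gamma(1+\beta)M_\beta$. Let $J=[0,1]$ if $\beta>0$ and $J=(0,1]$ if $\beta=0$; then $\tilde\ell$ is continuous on $J$. Put $\tilde\ell_n(t)=S_{\fl{nt}}(\one_D)/m$. Since $\tilde\ell_n(t)\ge\fl{ms}/m$ if and only if $\Theta_n(s)\le t$, monotonicity gives $(B_n,\tilde\ell_n)\Rightarrow(\sigma_fB,\tilde\ell)$, with $\tilde\ell_n$ converging locally uniformly on $J$. By \eqref{e:as}, $W_n-(B_n\circ\tilde\ell_n,\pi(u)\tilde\ell_n)$ tends to zero uniformly on $[0,1]$, in probability. Therefore, for a.e.\ $x\in D$,
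\begin{equation}\label{e:quenched}
W_n\Rightarrow W:=\bigl(\sigma_fB\circ\tilde\ell,\,\pi(u)\tilde\ell\bigr)\quad\text{in $\DD(J)$ under $\PP_x$}.
\end{equation}

\emph{Step 4: the entrance time.} By Egorov's theorem, there is $A\subset D$ of positive measure on which \eqref{e:quenched} holds uniformly in $x$, in the Prokhorov metric. The set $A$ is uniform. By Lemma \ref{l:basic}(c), the total variation distance between $\mu_n$ and $\mu_n'=\mu(\,\cdot\mid\tau_A\le n)$ tends to zero, and $\tau_A/n\Rightarrow U$ under $\mu_n'$. Write
$$
W_n(t)=W_n\bigl(t\wedge(\tau_A/n)\bigr)+(W_n\circ T^{\tau_A})\bigl((t-\tau_A/n)_+\bigr).
$$
By \eqref{e:before}, the first term tends to zero uniformly in $t$, in $\mu_n'$-probability. By the strong Markov property and the uniformity on $A$, we have $(\tau_A/n,W_n\circ T^{\tau_A})\Rightarrow(U,W)$, with $U$ and $W$ independent. The continuous mapping theorem now gives \eqref{e:kernel}. For $\beta=0$ we use here that $U$ has no atoms.
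\end{proof}

\section{Functional central limit theorems with cancellations}\label{sec:FCLT}

We keep the setting of Section \ref{sec:markov}, including the uniform set $D$. Let $M$ be a random measure on the path space $(E,\mu)$ as in Section \ref{sec:setup}, and define $r_n$ by \eqref{e:rn}. For $f$ with $\pi(V(|f|))<\infty$, put
\begin{equation}\label{e:X}
X_k=\int_Ef(Z_k)\,dM,\qquad Y_n(t)=\frac1{c_n}\sum_{k=1}^{\fl{nt}}X_k .
\end{equation}
The two conditions that appear below are
\begin{align}
\int_{\{\tau_D>n\}}\brho\bigl(c_n/|S_n(f)|\bigr)\,d\mu&\to0,\label{e:N0}\\
\int_{\{\tau_D>n\}}\brho\bigl(c_n/R_n\bigr)\,d\mu&\to0.\label{e:N}
\end{align}

\begin{thm}\label{t:main}
Let $0<\alpha<2$ and $0\le\beta\le1$, and assume \eqref{e:DK}. Let $f$ be admissible; for instance, let $f\in L^2(\pi)$ satisfy \eqref{e:chen}. Assume that $\pi(V(|f|))<\infty$, and put
$$
c_n=a_n^{1/2}r_n\in RV_{\beta/2+(1-\beta)/\alpha},\qquad Y=\Gamma(1+\beta)^{1/2}\sigma_f\,Y_{\alpha,\beta,2}.
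$$
\begin{enumerate}
\item[(i)] The following are equivalent: $Y_n(1)\Rightarrow Y(1)$; $Y_n\Rightarrow Y$ in finite-dimensional distributions; condition \eqref{e:N0}.
\item[(ii)] If $\beta>0$, then $Y$ has a continuous version, and $Y_n\Rightarrow Y$ in $\DD[0,\infty)$ if and only if \eqref{e:N} holds.
\item[(iii)] Both conditions hold if, for some $0\le q<\alpha$,
\begin{equation}\label{e:q}
\int_{\{R_n>0\}}R_n^q\,d\mu=O\bigl(w_na_n^{q/2}\bigr).
\end{equation}
In particular, they hold if $f$ vanishes outside a set $A$ with
\begin{equation}\label{e:wander}
\mu(\tau_A\le n)=O(n/a_n).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}\label{r:compare}
Under \eqref{e:wander} we have $\pi(A)<\infty$, so $\pi(V(|f|))<\infty$ is automatic. Finite unions of atoms satisfy \eqref{e:wander}, by Lemma \ref{l:basic}(c). Since $Y$ is continuous, the convergence in (ii) is equivalent to convergence of the linearly interpolated sums in the space of continuous functions. So Theorem \ref{t:main} contains Theorem 5.1 of \cite{JOS}, without its moment and small-jump assumptions. That paper defines $c_n$ through the one-sided tail of $\rho$. The normalization \eqref{e:Y} calls for the two-sided tail, which multiplies $c_n$ by $2^{1/\alpha}$.

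Every small set also satisfies \eqref{e:wander}. Indeed, suppose that $\pi(A)>0$ and $P^j(x,\cdot)\ge\nu\ne0$ for $x\in A$. Then $\nu\ll\pi$, and Fatou's lemma gives $\sum_{k\le n}P^k\one_D\ge ca_n$ on $A$, for some $c>0$ and all large $n$. Hence $ca_n\,\mu(\tau_A\le n)\le\int S_{2n}(\one_D)\,d\mu=2n\pi(D)$.
\end{remark}

Now let $T$ be a conservative ergodic map preserving an infinite $\sigma$-finite measure $\mu$ on a standard space $E$, with dual operator $\widehat T$. It is \emph{pointwise dual ergodic}, with return sequence $(a_n)$, if \eqref{e:DK} holds with $(P,\pi)=(\widehat T,\mu)$.

\begin{cor}\label{c:flows}
Let $T$ be pointwise dual ergodic with $(a_n)\in RV_\beta$. Then Theorem \ref{t:main} holds for $X_k=\int_Ef\circ T^k\,dM$. Here $(P,\pi)$ is replaced by $(\widehat T,\mu)$, the variables $S_n(f)$, $R_n$ and $\tau_A$ are defined along the orbits of $T$, and admissibility means that $f\in L^2(\mu)$ and, for some measurable $g$,
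$$
fg\in L^1(\mu),\qquad d=f+g-g\circ T\in L^2(\mu),\qquad\widehat Td=0 .
$$
Every Darling--Kac set is uniform, and so satisfies \eqref{e:wander}.
\end{cor}

For the third result we \emph{mark} the chain: we replace $Z_k$ by $(Z_k,\zeta_k)$, where the $\zeta_k$ are i.i.d.\ and independent of $(Z_k)$. The marked chain satisfies \eqref{e:DK} with the same $(a_n)$, and is a Harris chain if $(Z_k)$ is. We still write $\mu$ for its path measure.

\begin{thm}\label{t:stable}
Let $0<\alpha<\gamma<2$ and $0\le\beta\le1$. Assume \eqref{e:DK}, and assume \eqref{e:p} for some $p\in(\alpha,\gamma)$. Let the marks be symmetric with $\PP(|\zeta_1|>\cdot)\in RV_{-\gamma}$, and choose $b_n$ so that $a_n\PP(|\zeta_1|>b_n)\to C_\gamma$. Let $f\in L^{s}(\pi)$ for some $s>\gamma$, and let $f$ vanish outside a set satisfying \eqref{e:wander}. Then $X_k=\int f(Z_k)\zeta_k\,dM$ satisfies
$$
\frac1{b_nr_n}\sum_{k=1}^{\fl{n\cdot}}X_k\Rightarrow\bigl(\Gamma(1+\beta)\pi(|f|^\gamma)\bigr)^{1/\gamma}\,Y_{\alpha,\beta,\gamma}.
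$$
The convergence is in $\DD[0,\infty)$ if $\beta>0$, and in finite-dimensional distributions if $\beta=0$.
\end{thm}

Both theorems follow from one proposition. In all cases $(c_n)$ is regularly varying with the self-similarity exponent of the limit, so it suffices to work on $[0,1]$. Write $Y_n=Y_n'+Y_n''$, where the independent terms $Y_n'$ and $Y_n''$ are obtained by restricting the integral in \eqref{e:X} to $E_n$ and to $E_n^c$.

\begin{prop}\label{p:transfer}
Assume \eqref{e:DK} and $\pi(V(|f|))<\infty$. Let $\alpha<\gamma\le2$, $(b_n)\in RV_{\beta/\gamma}$ and $c_n=b_nr_n$. Suppose that, for some $p\in(\alpha,2]$ satisfying \eqref{e:p} and some $\sigma\ge0$:
\begin{enumerate}
\item[(H1)] $\int R_n^p\,d\mu\le Cw_nb_n^p$ for all $n$;
\item[(H2)] under $\mu_n$, $S_{\fl{n\cdot}}(f)/b_n\Rightarrow K:=\sigma L_\gamma\circ\ell_\beta$, in $\DD[0,1]$ if $\beta>0$ and in finite-dimensional distributions if $\beta=0$;
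\item[(H3)] $\mu(\tau_D>n,\ R_n>\eps b_n)=o(w_n)$ for every $\eps>0$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] $Y_n'\Rightarrow\sigma Y_{\alpha,\beta,\gamma}$ in the same sense as in {\rm(H2)}. The limit is continuous if $K$ is.
\item[(b)] $Y_n''(1)\to0$ in probability if and only if \eqref{e:N0} holds, and in that case $Y_n''(t)\to0$ in probability for every $t\le1$.
\item[(c)] $\sup_{t\le1}|Y_n''(t)|\to0$ in probability if and only if \eqref{e:N} holds.
\item[(d)] If $\int_{\{R_n>0\}}R_n^q\,d\mu=O(w_nb_n^q)$ for some $0\le q<\alpha$, then \eqref{e:N} holds.
\end{enumerate}
\end{prop}

\begin{proof}
The sequences $(c_n)$ and $(w_n^{1/p}b_n)$ are regularly varying with positive exponents. Fix $\kappa>0$ smaller than both. By Potter's bounds,
\begin{equation}\label{e:potter}
c_m\le Cc_n(m/n)^\kappa,\qquad w_mb_m^p\le Cw_nb_n^p(m/n)^{\kappa p},\qquad1\le m\le n .
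\end{equation}
For $I=\{k,\dots,k+m\}\subset\{0,\dots,n\}$, let $\omega_I$ be the oscillation of $(S_j(f))_{j\in I}$. Then $\omega_I\le2R_m\circ T^k$. By \eqref{e:V2}, $w_nV(y/r_n)\le C(1+y^p)$. With (H1) and \eqref{e:potter}, this gives
\begin{equation}\label{e:osc1}
\int_{E_n}V\Bigl(\frac{\omega_I}{c_n(m/n)^\kappa}\Bigr)d\mu\le C\,\frac{\mu(E_n)}{w_n}+C\,\frac{w_mb_m^p}{w_nb_n^p(m/n)^{\kappa p}}\le C .
\end{equation}
Also $\int(R_n/c_n)^p\,d\mu\le Cw_nr_n^{-p}\to0$. By \eqref{e:V1}, conditions \eqref{e:N0} and \eqref{e:N} are therefore equivalent, respectively, to
\begin{equation}\label{e:NV}
\int_{E_n^c}V\bigl(|S_n(f)|/c_n\bigr)\,d\mu\to0\qquad\text{and}\qquad\int_{E_n^c}V(R_n/c_n)\,d\mu\to0 .
\end{equation}

(a) Represent $Y_n'$ by a Poisson process of points $(x,e)\in\R\times E_n$ with intensity $\rho\times\mu$, each contributing the path $xS_{\fl{n\cdot}}(f)(e)/c_n$. Write $Y_n'=Y_n^{>\eps}+Y_n^{\le\eps}$, according to whether $|x|>\eps r_n$.

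The first term is a sum of a Poisson number of i.i.d.\ paths, and the Poisson mean is $\mu(E_n)\brho(\eps r_n)\to C_\alpha\eps^{-\alpha}$. By (H2), each path converges in law to $\xi K$, where $\xi$ is independent of $K$ and has density $\frac\alpha2\eps^\alpha|x|^{-\alpha-1}$ on $\{|x|>\eps\}$. If $\beta>0$, then $K$ has no fixed discontinuities, so independent copies of $K$ almost surely have no common jumps. Hence $Y_n^{>\eps}$ converges, in the sense of (H2), to a process $Y^\eps$ with
$$
-\log\EE e^{i\sum_j\theta_jY^\eps(t_j)}=\frac{\alpha C_\alpha}2\,\EE\int_{|x|>\eps}\Bigl(1-\cos\Bigl(x\sum_j\theta_jK(t_j)\Bigr)\Bigr)\frac{dx}{|x|^{1+\alpha}} .
$$
As $\eps\downarrow0$, this increases to $\EE|\sum_j\theta_jK(t_j)|^\alpha$, as required by \eqref{e:Y}.

Apply Proposition \ref{p:max} to the vector $(Y_n^{\le\eps}(k/n))_{0\le k\le n}$. Its hypothesis \eqref{e:max1} follows from \eqref{e:osc1}. By (H1), the integral in \eqref{e:max2} is at most
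$$
c_n^{-p}\int R_n^p\,d\mu\int_{|x|\le\eps r_n}|x|^p\,\rho(dx)\le Cw_nr_n^{-p}\int_{|x|\le\eps r_n}|x|^p\,\rho(dx),
$$
and by \eqref{e:V3} the right side converges to $C\eps^{p-\alpha}$. Therefore
$$
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\PP\Bigl(\sup_{t\le1}|Y_n^{\le\eps}(t)|>\eta\Bigr)=0\qquad\text{for every }\eta>0 .
$$
This gives convergence of the finite-dimensional distributions of $Y_n'$. For $\beta>0$ it also gives tightness, since $Y_n'$ is uniformly approximated by tight sequences. If $K$ is continuous, then so is each $Y^\eps$. The largest jump of $Y_n'$ then tends to zero in probability, and the limit is continuous.

(b) The first condition in \eqref{e:NV} is the criterion for $Y_n''(1)\to0$ recalled in Section \ref{sec:setup}. For $m=\fl{nt}\ge1$ we have $E_n^c\subset E_m^c$ and $c_m\le Cc_n$. So it also implies $\int_{E_n^c}V(|S_m(f)|/c_n)\,d\mu\to0$.

(c) Assume \eqref{e:N}. The integral $\int_EV(R_m/c_m)\,d\mu$ is finite for each $m$, since $\pi(V(|f|))<\infty$. It is bounded in $m$: on $E_m$ we argue as in \eqref{e:osc1}, and on $E_m^c$ we use \eqref{e:NV}. By \eqref{e:potter} and \eqref{e:V1},
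$$
\int_EV\Bigl(\frac{\omega_I}{c_n(m/n)^\kappa}\Bigr)d\mu\le C\int_EV(R_m/c_m)\,d\mu\le C .
$$
So $Y_n''$ satisfies \eqref{e:max1}, and its integral in \eqref{e:max2} tends to zero by \eqref{e:NV}. Proposition \ref{p:max} gives $\sup_t|Y_n''(t)|\to0$ in probability.

Conversely, the integral $\Lambda_n$ in \eqref{e:N} is the mean number of Poisson points of $Y_n''$ whose path has supremum norm greater than $1$. The points carry independent symmetric signs, so L\'evy's inequality gives $1-e^{-\Lambda_n}\le2\PP(\sup_t|Y_n''(t)|>1)$.

(d) Consider $R_n/b_n$ under the measure $w_n^{-1}\mu$ restricted to $E_n^c\cap\{R_n>0\}$. It tends to zero in measure by (H3), and its moments of orders $q$ and $p$ are bounded. Hence its moments of all orders strictly between $q$ and $p$ tend to zero. Now \eqref{e:V2}, with $q<q'<\alpha$, gives the second condition in \eqref{e:NV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
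By Theorem \ref{t:DK}, hypotheses (H1)--(H3) hold with $\gamma=p=2$, $b_n=\sqrt{a_n}$ and $\sigma=\Gamma(1+\beta)^{1/2}\sigma_f$. Parts (a)--(c) of Proposition \ref{p:transfer} give the sufficiency in (i) and (ii). Part (d) gives (iii), since \eqref{e:N} implies \eqref{e:N0}, and \eqref{e:wander} implies \eqref{e:q} with $q=0$.

Suppose that $Y_n(1)\Rightarrow Y(1)$. We also have $Y_n'(1)\Rightarrow Y(1)$, and the characteristic function of $Y(1)$ has no zeros. By independence, $Y_n''(1)\to0$ in probability, and \eqref{e:N0} follows from (b).

Suppose that $\beta>0$ and $Y_n\Rightarrow Y$ in $\DD[0,\infty)$. Both $Y_n$ and $Y_n'$ have continuous limits, so $Y_n''$ is tight in $\DD[0,1]$ with continuous limit points. By the previous paragraph and (b), the only limit point is zero. Thus $\sup_t|Y_n''(t)|\to0$ in probability, and \eqref{e:N} follows from (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:flows}]
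Since $E$ is standard, disintegrating $\mu$ over $T$ represents $\widehat T$ by a transition kernel $P$ with invariant measure $\mu$. The relations $a_n\to\infty$ and $a_n=o(n)$ hold because $T$ is conservative and $\mu$ is infinite. By duality, the joint distribution of $(Z_1,\dots,Z_n)$ under the stationary path measure is that of $(T^n,\dots,T^1)$ under $\mu$. So the two notions of admissibility agree, and $(X_1,\dots,X_n)$ for the map has the law of $(X_n,\dots,X_1)$ for the chain.

Reversing time preserves $S_n(f)$ and the event $\{\tau_A\le n\}$, and changes $R_n$ by a factor of at most $2$. It therefore preserves \eqref{e:q}, \eqref{e:wander} and, in view of \eqref{e:NV}, both \eqref{e:N0} and \eqref{e:N}. By Lemma \ref{l:rev}, it preserves the law of the limit on $[0,1]$. Rounding the reversed times changes each sum by at most one term, which is negligible. The corollary now follows from Theorem \ref{t:main}. A Darling--Kac set $A$ is, by definition, uniform with $u=\one_A$.
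\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
We apply Proposition \ref{p:transfer} to the marked chain and the kernel $(x,z)\mapsto f(x)z$. In this proof $S_k$ and $R_n$ refer to that kernel. It lies in $L^p$ and its support has finite measure, so the process is well defined.

Put $v(y)=\EE(1\wedge y^2\zeta_1^2)$ and $\chi(y)=\EE(1-\cos y\zeta_1)\le2v(y)$, and fix $p_1\in(p,\gamma)$. As $y\downarrow0$, we have $\chi(y)\sim C_\gamma^{-1}\PP(|\zeta_1|>1/y)$ \citep[Theorem 8.1.10]{BGT}. Arguing as for \eqref{e:V2}, we get
\begin{equation}\label{e:v}
a_n\chi(y/b_n)\to|y|^\gamma\ \text{ locally uniformly},\qquad a_nv(y/b_n)\le C(|y|^{p_1}+|y|^s).
\end{equation}
Given $Z=(Z_k)$, truncation and Kolmogorov's inequality yield
$$
\PP(R_l>yb_n\mid Z)\le\sum_{k=1}^lv\Bigl(\frac{f(Z_k)}{yb_n}\Bigr)\le\frac C{a_n}\,S_l\bigl(|f/y|^{p_1}+|f/y|^s\bigr),
$$
where the last $S_l$ is a sum along the unmarked chain. Taking $l=n$ gives $\mu(R_n>yb_n)\le Cw_ny^{-p_1}$ for $y\ge1$. Also $\mu(R_n>0)\le Cw_n$ by \eqref{e:wander}. These two bounds give (H1) and the hypothesis of part (d), with $q=0$. Taking $l=n\wedge\tau_D$ and using Lemma \ref{l:basic}(b) gives (H3).

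It remains to check (H2). Given $Z$, the process $S_{\fl{nt}}/b_n$ has independent increments, and its characteristic function at time $t$ is $\prod_{k\le nt}(1-\chi(\theta f(Z_k)/b_n))$. By \eqref{e:v} and dominated convergence, for every $\theta_0$,
$$
\int\sum_{k=1}^n\sup_{|\theta|\le\theta_0}\Bigl|\chi\Bigl(\frac{\theta f(Z_k)}{b_n}\Bigr)-\frac{|\theta f(Z_k)|^\gamma}{a_n}\Bigr|\,d\mu=o(n/a_n)=o(w_n).
$$
In addition, $\mu(\max_{k\le n}|f(Z_k)|^\gamma>\eps a_n)\le n\pi(|f|^\gamma>\eps a_n)=o(w_n)$. Apply Theorem \ref{t:DK} with $u=|f|^\gamma$, and use the Skorokhod representation. The conditional characteristic functions then converge almost surely to
$$
\exp\bigl\{-|\theta|^\gamma\pi(|f|^\gamma)\Gamma(1+\beta)\ell_\beta(t)\bigr\},
$$
and the same holds for increments. This gives the finite-dimensional convergence in (H2), with $\sigma^\gamma=\Gamma(1+\beta)\pi(|f|^\gamma)$. If $\beta>0$, the convergence is locally uniform in $(t,\theta)$ and $\ell_\beta$ is continuous. For processes with independent increments and a limit without fixed discontinuities, such convergence implies convergence in $\DD[0,1]$ \citep[Corollary VII.4.43]{JS}. So (H2) holds, and parts (a), (c) and (d) of Proposition \ref{p:transfer} complete the proof.
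\end{proof}

We show next that conditions \eqref{e:N0} and \eqref{e:N} are not automatic, and that \eqref{e:wander} is the exact condition on the support, once independent signs are available.

\begin{prop}\label{p:sharp}
Take any chain satisfying \eqref{e:DK}, with marks uniform on $[-1,1]$, and let $\rho(dx)=\alpha|x|^{-1-\alpha}dx$. In each of the following cases there is a function $f\in L^1\cap L^2$ on the marked space, with mean zero and $Pf=0$, for which the process \eqref{e:X} is well defined but $(Y_n(1))$, with $c_n=a_n^{1/2}r_n$, is not tight.
\begin{enumerate}
\item[(a)] The function $f$ is required to vanish outside $A\times[-1,1]$, where $A$ is any given set of finite measure for which \eqref{e:wander} fails.
\item[(b)] The function $f$ is required to take values in $\{-1,0,1\}$ and to have support of finite measure.
\end{enumerate}
\end{prop}

\begin{proof}
Here $Y_n(1)$ is S$\alpha$S, and $c_n^\alpha$ is of order $w_na_n^{\alpha/2}$. So it suffices to make $\int|S_n(f)|^\alpha d\mu/(w_na_n^{\alpha/2})$ unbounded. In both examples $f$ is odd in the mark and has support of finite measure, which gives the other assertions.

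(a) Let $v_n=\mu(\tau_A\le n)$ and $u_n(x)=\one_A(x)\EE_x(\tau_A\wedge n)$. By \eqref{e:kac}, $\pi(u_n)=v_n$. We claim that
\begin{equation}\label{e:leng}
\mu\bigl(S_{2n}(u_n)\ge n/2\bigr)\ge v_n/2 .
\end{equation}
Let $\tau_1<\tau_2<\dots$ be the positive times of visits to $A$, and put
$$
J=\{j\ge1:\tau_j\le2n,\ S_{\tau_j}(u_n)<n/2\},\qquad\Sigma=\sum_{j\in J}(\tau_{j+1}-\tau_j)\wedge n .
$$
The event $\{j\in J\}$ is determined by the path up to time $\tau_j$. So, given the path up to time $\tau_1$, the mean of $\Sigma$ equals that of $\sum_{j\in J}u_n(Z_{\tau_j})$, which is at most $n/2$. On the event $\{\tau_1\le n,\ S_{2n}(u_n)<n/2\}$ we have $\Sigma\ge n$. Markov's inequality now gives \eqref{e:leng}.

Choose $n_j\to\infty$ with $2^{-j\alpha/2}(v_{n_j}/w_{n_j})^{1-\alpha/2}\to\infty$, and let
$$
u=\sum_j2^{-j}u_{n_j}/v_{n_j}\in L^1(\pi),\qquad f(x,z)=\operatorname{sgn}(z)\sqrt{u(x)} .
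$$
By Khintchine's inequality and \eqref{e:leng}, for $n=n_j$ and some constants $c,c'>0$,
$$
\int|S_{2n}(f)|^\alpha d\mu\ge c\int S_{2n}(u)^{\alpha/2}d\mu\ge c'\,2^{-j\alpha/2}n^{\alpha/2}v_n^{1-\alpha/2}.
$$
Since $w_{2n}a_{2n}^{\alpha/2}$ is of order $n^{\alpha/2}w_n^{1-\alpha/2}$, the ratio tends to infinity along $n=n_j$.

(b) Choose $n_j$ with $2^{-j}a_{n_j}^{1-\alpha/2}\to\infty$, and disjoint sets $A_j$ with $2^{-j}n_j\le\pi(A_j)<\infty$. Let $\phi_j=2^{-j}\one_{A_j}/\pi(A_j)\le1/n_j$, and put
$$
f(x,z)=\operatorname{sgn}(z)\,\one\Bigl\{|z|\le\sum_j\phi_j(x)\Bigr\}.
$$
The support of $f$ has measure $1$. A nonempty sum of independent signs is nonzero with probability at least $1/2$. For $n=n_j$ we have $S_n(\phi_j)\le1$, and so
$$
\int|S_n(f)|^\alpha d\mu\ge\frac12\int\bigl(1-e^{-S_n(\phi_j)}\bigr)d\mu\ge\frac14\,2^{-j}n .
$$
This is of larger order than $w_na_n^{\alpha/2}$, which is of order $na_n^{\alpha/2-1}$.
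\end{proof}

\begin{remark}
Here are three cases covered by our results and not by \cite{JOS}.

\emph{A chain without atoms.} For the random walk with standard Gaussian steps, bounded intervals are small sets. Let $f\in L^2(\R)$ have compact support and zero integral. Then $|P^kf|\le Ck^{-3/2}$ on the support of $f$, so \eqref{e:chen} holds and \eqref{e:FCLT} follows, with $\beta=1/2$.

\emph{Maps.} In Corollary \ref{c:flows}, let $f$ be bounded and supported by a Darling--Kac set $A$. Suppose that $g_A=\sum_{k\ge1}\widehat T_A^kf$ converges uniformly on $A$, where $T_A$ is the induced map. This holds for mean-zero Lipschitz functions when $T_A$ is a mixing Gibbs--Markov map. For the chain with kernel $P=\widehat T$, the function $g(x)=\EE_x(f+g_A)(Z_{\tau_A})$ is a bounded solution of $g=P(f+g)$. So $f$ is admissible by Proposition \ref{p:adm}(b), and \eqref{e:FCLT} follows.

\emph{Unbounded support.} For the simple random walk on $\mathbb Z$, let $\sum_xf(x)=0$ and $|f(x)|\le C(1+|x|)^{-s}$, where $s>\max(3/2,1/\alpha)$. Define $h$ by $h(0)=0$ and $h(x+1)-h(x)=-2\sum_{y\le x}f(y)$. Then $h-Ph=f$, the increments of $h$ are square summable, and $h(x)=O(|x|^{1/2})$. So $f$ is admissible with $g=h-f$. Fix $q\in(1/s,\alpha)$. The event
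$$
F_n=\{|Z_0|\le\sqrt n\}\cup\Bigl\{\max_{k\le n}|Z_k-Z_0|\ge|Z_0|/2\Bigr\}
$$
has measure $O(\sqrt n)$. By H\"older's inequality and \eqref{e:bounds}, $\int_{F_n}R_n^q\,d\mu=O(n^{1/2+q/4})$. Off $F_n$ we have $R_n\le Cn|Z_0|^{-s}$, and summing over $|Z_0|>\sqrt n$ gives the same bound. This is \eqref{e:q}, so \eqref{e:FCLT} holds.
\end{remark}

\section{Appendix: A maximal inequality for infinitely divisible vectors}\label{sec:app}

For $z=(z_0,\dots,z_n)$ and $I\subset\{0,\dots,n\}$, write $\|z\|=\max_k|z_k|$ and $\omega_I(z)=\max_{k,l\in I}|z_k-z_l|$. The proof below adapts the bracketing argument of \cite{Oss} to Poisson integrals.

\begin{prop}\label{p:max}
For all $\kappa,\Lambda,\eta>0$ there is $\delta>0$, independent of $n$, with the following property. Let $\xi=(\xi_0,\dots,\xi_n)$ be a symmetric infinitely divisible vector with no Gaussian part and with L\'evy measure $\lambda$. Suppose that
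\begin{equation}\label{e:max1}
\int1\wedge\Bigl(\frac{\omega_I(z)}{(m/n)^\kappa}\Bigr)^2\lambda(dz)\le\Lambda
\end{equation}
for all $I=\{k,\dots,k+m\}\subset\{0,\dots,n\}$ with $m\ge1$, and that
\begin{equation}\label{e:max2}
\int1\wedge\|z\|^2\,\lambda(dz)\le\delta .
\end{equation}
Then $\PP(\|\xi\|>\eta)\le\eta$.
\end{prop}

\begin{proof}
Represent $\xi$ as the integral of $z$ with respect to a Poisson random measure with intensity $\lambda$. All integrands below are odd functions of $z$, so compensation plays no role.

Let $I_j(k)$ be the set of $l\in\{0,\dots,n\}$ with $\fl{2^jl/(n+1)}=\fl{2^jk/(n+1)}$, and let $k_j$ be its smallest element. For each $j$, these blocks form a partition into at most $2^j$ intervals of diameter at most $2n2^{-j}$. The partitions are nested, and eventually consist of singletons. Put $y_j=2^{-j\kappa}$ and $\Lambda'=4^\kappa\Lambda$. By \eqref{e:max1},
\begin{equation}\label{e:level}
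\int1\wedge\bigl(\omega_{I_j(k)}(z)/y_j\bigr)^2\,\lambda(dz)\le\Lambda'\qquad\text{for all }j,k .
\end{equation}

Fix $j_0\ge1$. By \eqref{e:max2}, the probability that some Poisson point has $\|z\|>y_{j_0}/2$ is at most $4\delta/y_{j_0}^2$. Discard these points, so that $\lambda$ is carried by $\{\|z\|\le y_{j_0}/2\}$. For $j\ge j_0$ let
$$
A_j(k)=\{z:\omega_{I_i(k)}(z)\le y_i\text{ for all }j_0\le i\le j\}.
$$
Then $A_{j_0}(k)$ has full measure. Telescoping $(z_k-z_{k_j})\one_{A_j(k)}$ over $j$ gives the finite expansion
$$
z_k=z_{k_{j_0}}+\sum_{j>j_0}\Bigl[(z_{k_j}-z_{k_{j-1}})\one_{A_{j-1}(k)}+(z_k-z_{k_j})\one_{A_{j-1}(k)\setminus A_j(k)}\Bigr].
$$
We bound the Poisson integrals of the three kinds of terms, uniformly in $k$.

There are at most $2^{j_0}$ terms $z_{k_{j_0}}$, and each integral has mean zero and variance at most $\delta$. The expected maximum of their absolute values is at most $2^{j_0}\sqrt\delta$.

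The first term in brackets depends on $k$ only through $I_j(k)$. Divided by $y_{j-1}$, it is an odd function $\phi$ with $|\phi|\le1$, and $\int\phi^2\,d\lambda\le\Lambda'$ by \eqref{e:level}. Its Poisson integral $\Xi$ satisfies
$$
\EE e^{\pm\Xi}=\exp\int(\cosh\phi-1)\,d\lambda\le e^{\Lambda'} .
$$
By Jensen's inequality, the expected maximum of $|\Xi|$ over the blocks of level $j$ is at most $\log2^{j+1}+\Lambda'$.

The second term in brackets is bounded in absolute value by $y_{j-1}\one\{\omega_{I_j(k)}>y_j\}$, because $\omega_{I_j(k)}\le y_{j-1}$ on $A_{j-1}(k)$. Its Poisson integral is therefore bounded by $y_{j-1}$ times a Poisson variable that depends only on $I_j(k)$. That variable has mean at most $\Lambda'$, by \eqref{e:level}. The expected maximum of $2^j$ such variables is at most $\log2^j+2\Lambda'$.

Adding these bounds and using Markov's inequality, we obtain
$$
\PP(\|\xi\|>\eta)\le\frac{4\delta}{y_{j_0}^2}+\frac1\eta\Bigl(2^{j_0}\sqrt\delta+C\sum_{j>j_0}j\,2^{-j\kappa}\Bigr),
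$$
where $C$ depends only on $\kappa$ and $\Lambda$. Choose $j_0$ large, and then $\delta$ small.
\end{proof}

\end{document}
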